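\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem*{Conjecture}{Conjecture}
\newtheorem*{UnnumberedTheorem}{Theorem}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\hB}{\widehat B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cartesian products with few distances]{Cartesian Products with Few Distinct Distances: Below the Exponent $12/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite set of real numbers for which $A\times A$ spans $O(|A|^2)$ distances. Hanson showed that $|A-A|\ll|A|^{2-1/8}$, and Pohoata lowered the exponent to $12/7$, up to a logarithm. We prove that $|A-A|\ll|A|^{12/7-c}$ for an absolute constant $c>0$. The new ingredient is an entropy inequality which says that typical differences of a finite set behave as if they were multiplicatively independent.
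\end{abstract}

\maketitle

\section{Introduction}

For a finite set $\cP$ in the plane, write
\[\Delta(\cP)=\{\|p-q\|^2:p,q\in\cP\}.\]
Erd\H{o}s \cite{E} observed that a square grid of $N$ points has $O(N/\sqrt{\log N})$ distances, and he conjectured that no set has fewer. Guth and Katz \cite{GK} proved this up to a power of the logarithm.

\begin{Theorem}[Guth--Katz]\label{GuthKatz}
Every set $\cP$ of $N\geq2$ points in the plane has $|\Delta(\cP)|\gg N/\log N$.
\end{Theorem}

Little is known about the sets that come close to this bound. Hanson \cite{H} considered Cartesian products $A\times A$, where one expects few distances to force a small difference set $D=A-A$. He proved that $|D|\ll|\Delta(A\times A)||A|^{-1/8}$. For $|\Delta(A\times A)|\ll|A|^2$, Roche-Newton \cite{RN} improved the saving $1/8$ to $2/11$. The best bound we know of is due to Pohoata \cite{Po}:
\[|D|\ll|\Delta(A\times A)|^{6/7}\log^{1/7}|A|,\]
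which corresponds to the saving $2/7$. We improve it by a power.

\begin{UnnumberedTheorem}[Main theorem]
There is an absolute constant $c>0$ such that every finite set $A$ of real numbers satisfies
\[|A-A|\ll|\Delta(A\times A)|^{6/7-c}.\]
In particular, if $|\Delta(A\times A)|\ll|A|^2$ then $|A-A|\ll|A|^{12/7-2c}$.
\end{UnnumberedTheorem}

With Theorem \ref{GuthKatz} this gives $|A-A|\ll|\Delta(A\times A)||A|^{-2/7-c}$, in the form of Hanson's inequality. The constant $c$ is effective but very small, and we have not computed it.

Hanson deduced from his theorem that $A\times A$ has rich non-trivial lines. For this question a separate, elementary argument gives an explicit gain. Let $E(A)$ be the number of solutions to $a_1-a_2=a_3-a_4$ in $A$. Pohoata's bound gives the next statement with the exponents $16/7$ and $2/7$, up to logarithms.

\begin{UnnumberedTheorem}[Rich lines]
If $|A|\geq2$ and $|\Delta(A\times A)|\ll|A|^2$, then $E(A)\gg|A|^{7/3}$. Consequently some line $y=x+d$ with $d\neq0$ contains $\gg|A|^{1/3}$ points of $A\times A$.
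\end{UnnumberedTheorem}

\begin{proof}
Put $N=|A|$ and $S=\{d^2:d\in D\}$, so that $\Delta=\Delta(A\times A)=S+S$. Apply Cauchy--Schwarz for each $a\in A$. It shows that the equation
\[u+(x-a)^2=u'+(x'-a)^2\qquad(a,x,x'\in A,\ u,u'\in S)\]
has at least $N^3|S|^2/|\Delta|$ solutions. A solution is an incidence between the point $(a,u)\in A\times S$ and the line $u=2(x-x')a+x'^2-x^2+u'$. The multiplicities $w$ of these lines satisfy $\sum w=N^2|S|$, $\sum w^2\leq|S|E(A)$ and $w\leq N$.

By the Szemer\'edi--Trotter theorem \cite{ST}, $m$ points and $n$ lines have $O((mn)^{2/3}+m+n)$ incidences. Summing this over dyadic ranges of $w$ gives
\[N^3|S|^2/|\Delta|\ll(N|S|)^{2/3}(N^2|S|)^{1/3}(|S|E(A))^{1/3}+N^2|S|.\]
So either $|S|\ll N$ or $E(A)\gg|S|^2/N$. Since also $E(A)\gg N^4/|S|$, both cases give $E(A)\gg N^{7/3}$. Finally, $E(A)\leq N^2(1+r)$, where $r$ is the largest number of points on one of the lines in the statement.
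\end{proof}

The main theorem is at heart a sum-product statement about $D$. Write $|\Delta(A\times A)|=K|D|$. Pohoata traps the product set between the bounds $|D|^2/K^2$ and $K^4|D|$, ignoring constants and logarithms. The first is Solymosi's, and the second comes from an identity of Hanson and Pl\"unnecke's inequality. We show that the two cannot both be sharp. The tool is the following theorem, in which $H$ is Shannon entropy and $\log^+u=\max(\log u,0)$.

\begin{Theorem}[Products of differences]\label{Products}
For each $j\geq1$ and $0<\eps<1$ there is $M=M(j,\eps)\geq1$ with the following property. For $1\leq i\leq j$, let $X_i$ and $Y_i$ be disjoint finite sets of complex numbers, and let $\omega_i=(x_i,y_i)$ be a random element of $X_i\times Y_i$. Suppose that $\omega_1,\dots,\omega_j$ are independent, and put $F=(x_1,\dots,x_j,\prod_i(x_i-y_i))$. Then
\begin{multline*}
H(y_1,\dots,y_j\mid F)\leq M+\sum_{i=1}^j\Big(M\big(\log|X_i||Y_i|-H(\omega_i)\big)\\
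+\eps\log|Y_i|+2\log^+\frac{|Y_i|}{|X_i|}\Big).
\end{multline*}
\end{Theorem}

For example, the $j$-fold product set of $A-A$ has $\gg_{j,\eps}|A|^{j-\eps}$ elements. The case $j=2$ is due to Roche-Newton and Rudnev \cite{RR}, and the exponent $2+1/8$ for $j=3$ was obtained in \cite{BRZ}.

The proof of Theorem \ref{Products} builds on the method of OpenAI's weak pinned distance theorem \cite{OA}. From there we take the following ideas:
\begin{itemize}
\item passing to a number field;
\item using an extremal configuration with no vertices of low degree;
\item replacing large cells by their complements;
\item the resulting overlap identity, and its use to obtain equidistribution.
\end{itemize}
That paper treats two factors and sets of pairs of positive density. We need many factors and a polynomial dependence on the density, and we get them from an entropy functional and a decoding argument.

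Our results fall well short of the expected truth, which remains open.

\begin{Conjecture}[Pohoata \cite{Po}]
If $|\Delta(A\times A)|=o(|A|^2)$, then $|A-A|\ll_\eps|A|^{1+\eps}$ for every $\eps>0$.
\end{Conjecture}

\section{Proofs}

Most of the work goes into Theorem \ref{Products}, and the plan is as follows. We take a configuration that is extremal for the inequality. Suppose that a ball, at some place of a number field, contains $x_1$ and $y_1$ but few other points. This can be detected from the product at bounded cost, and restricting to the ball would improve the configuration. So such balls are rare. The product formula then makes the points of $Y_1$ nearly orthogonal, and this lets us read off $y_1$ from $F$.

\subsection*{Balls in a number field}

Fix finitely many points of a number field $\mathbb K$. Let $|\cdot|_v$ extend the usual or $p$-adic absolute value on $\mathbb Q$, and put $w_v=[\mathbb K_v:\mathbb Q_v]/[\mathbb K:\mathbb Q]$. We use only the archimedean places and the finitely many places at which some non-zero difference of our points is not a unit. Put $\chi_v=1$ if $v$ is archimedean and $\chi_v=0$ otherwise. Then $\sum w_v\chi_v=1$, and the product formula says that $\sum w_v\log|z-z'|_v=0$ for distinct points $z,z'$.

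At an archimedean place we regard $\mathbb K$ as a subfield of $\mathbb C$. A \emph{ball} is a closed disc, with centre $z$ and radius $r$, and $d_vB=dz\,dr/(\pi r^3)$. At a finite place, a ball is a radius $r>0$ together with one of the closed balls of that radius in $\mathbb K$, and $d_vB$ is $dr/r$ times counting measure. Put $dB=\sum w_v\,d_vB$, and write $|\cN|$ for the measure of a family $\cN$ of balls.

In both cases, the radii of the balls through a point $x$ are distributed as $dr/r$. Given the radius, such a ball contains $y$ with probability $\PP(|x-y|_v\leq r\rho_v)$. Here $\rho_v=1$ at a finite place, while at an archimedean place $\rho_v$ is a random variable with density $\pi^{-1}\sqrt{4-\rho^2}$ on $[0,2]$. It follows that the balls containing two given points and omitting a third have finite measure. It also follows that, for Lipschitz $G$ and $y,y'\neq x$,
\begin{multline}\label{radial}
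\int_{B\ni x}G'(\log r)\big(1_B(y')-1_B(y)\big)\,d_vB\\
=\EE G(\log|x-y|_v-\log\rho_v)-\EE G(\log|x-y'|_v-\log\rho_v).
\end{multline}

Now let $X$ and $Y$ be disjoint sets of our points, each with at least two elements, and let $\mu$ and $\nu$ be their uniform measures. Call a ball \emph{heavy} if $\nu(B)>1/2$, and \emph{light} otherwise. Let $\hB$ be $B$ itself if $B$ is light, and the complement of $B$ if $B$ is heavy. Put
\[a=a(B)=\mu(\hB),\qquad b=b(B)=\nu(\hB).\]
Let $a_2$ be the probability that two distinct random points of $X$ both lie in $\hB$, and define $b_2$ from $Y$ in the same way. Always $a_2\geq a^2-1/|X|$. If $\hB$ contains at least two points of $X$ then $a_2\geq a^2/2$, and similarly for $b_2$. For distinct points define
\[O(z,z')=\int1_{\hB}(z)1_{\hB}(z')\,dB.\]

\begin{Lemma}\label{Overlap}
The overlaps $O(z,z')$ are finite. For a random pair $(x,y)\in X\times Y$, the mean of $O(x,y)$ depends only on the two marginals. Moreover, for distinct $y,y'\in Y$,
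\begin{equation}\label{overlap}
O(y,y')+\int a_2\,dB=\int a\,\big(1_{\hB}(y)+1_{\hB}(y')\big)\,dB,
\end{equation}
and hence $\int(a_2+b_2)\,dB=2\int ab\,dB$.
\end{Lemma}

\begin{proof}
A light ball omits a point of $Y$, and a heavy ball contains two. This gives finiteness. Suppose that $\{z_1,z_2\}$ is disjoint from $\{z_3,z_4\}$. The product $(1_{\hB}(z_1)-1_{\hB}(z_2))(1_{\hB}(z_3)-1_{\hB}(z_4))$ is unchanged when $\hB$ is replaced by $B$. Its integral therefore vanishes, by \eqref{radial} with $G(u)=u$ and the product formula. Thus
\[O(z_1,z_3)+O(z_2,z_4)=O(z_1,z_4)+O(z_2,z_3).\]
So on $X\times Y$ the overlap is a function of $x$ plus a function of $y$. Also $O(y,y')+O(x,x')=O(x,y)+O(x',y')$ for distinct $x,x'\in X$. Averaging over $x,x'$ gives \eqref{overlap}, and averaging over $y,y'$ gives the last identity.
\end{proof}

For $x\in X$, let $r_v(x)$ be the least radius of a heavy ball \emph{centred at $x$}, and put
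\[\zeta_v(x,y)=\log|x-y|_v-\log r_v(x).\]
Thus $0$ is a median of $\zeta_v(x,\cdot)$ with respect to $\nu$.

\begin{Lemma}\label{Depth}
For each $x\in X$ and each $v$ there is a function $\ell(B)\geq0$ on the balls through $x$ such that, for $y\in Y$ and $T\geq0$:
\begin{itemize}
\item[(a)] if $y\in\hB$ then $|\zeta_v(x,y)|\geq\ell(B)$;
\item[(b)] the balls with $\ell(B)\leq T$ have $d_vB$-measure at most $2T+O(\chi_v)$;
\item[(c)] $|\zeta_v(x,y)|\leq\int_{B\ni x}1_{\hB}(y)\,d_vB+O(\chi_v)$.
\end{itemize}
Furthermore, there is an absolute $c_0>0$ such that:
\begin{itemize}
\item[(d)] each archimedean place has a family $\cD_v$ of light discs, of $d_vB$-measure $\asymp1$ and with $b\geq c_0$, such that $|\zeta_v(x,y)|\geq1$ whenever $x\in X$ and $y\in Y$ lie in a common disc of $\cD_v$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $r_x=r_v(x)$. At a finite place every ball through $x$ is centred at $x$, and it is heavy exactly when $r\geq r_x$. So $\ell(B)=|\log(r/r_x)|$ works.

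At an archimedean place, let $d$ be the distance from $x$ to the boundary of $B$. Then $B$ lies between the discs of radii $d$ and $2r$ about $x$. So $B$ is light if $2r<r_x$, and heavy if $d\geq r_x$. This gives (a) with
\[\ell(B)=\max\{0,\ \log(r_x/2r),\ \log(d/r_x)\}.\]
If $\ell(B)\leq T$ then $r\geq r_xe^{-T}/2$ and $d\leq r_xe^T$. Given $r$, the second condition has probability at most $2r_xe^T/r$, and (b) follows.

For (c), suppose first that $\zeta_v<0$. Then the discs through $x$ and $y$ with $2r<r_x$ have measure at least $|\zeta_v|-O(1)$. If $\zeta_v\geq0$, the same is true of the discs through $x$ with $d\geq r_x$ and $2r<|x-y|_v$. All these discs have $y\in\hB$.

For (d), let $r_0$ be the least radius of any heavy disc. By a covering argument, some disc of radius $r_0/100$ has mass at least $c_0$. Let $\cD_v$ consist of the discs that contain it and have radius in $[r_0/20,r_0/10]$. If $x$ and $y$ lie in one of them, then $|x-y|_v\leq r_0/5\leq r_x/5$.
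\end{proof}

\subsection*{An extremal configuration}

We prove Theorem \ref{Products} by induction on $j$. For $j=1$ the left side is zero. Let $j\geq2$ and $M'=M(j-1,\eps)$. Let $0<\theta\leq\min(1/4,1/M')$ be a constant, to be chosen in terms of $j$ and $\eps$, and define
\begin{multline*}
\Phi=H(y_1,\dots,y_j\mid F)-\sum_i\Big(\theta^{-1}\big(\log|X_i||Y_i|-H(\omega_i)\big)\\
+\eps\log|Y_i|+2\log^+\frac{|Y_i|}{|X_i|}\Big).
\end{multline*}
It suffices to bound $\Phi$ above in terms of $j$, $\eps$ and $\theta$. Until the theorem is proved, implied constants may depend on $j$ and $\eps$, \emph{but not on $\theta$}.

By the Nullstellensatz, the $\mathbb Q$-algebra generated by all the points and the inverses of their non-zero differences has a homomorphism to $\overline{\mathbb Q}$. This map keeps the points distinct and replaces $F$ by a function of $F$, so it does not decrease $\Phi$. We may therefore assume that the points lie in a number field.

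Conditioning on $y_i$ and using the inductive hypothesis, we see that every configuration satisfies
\begin{equation}\label{drop}
\Phi\leq M'+H(y_i\mid F)-\eps\log|Y_i|-2\log^+(|Y_i|/|X_i|)
\end{equation}
for each $i$. Now maximise $\Phi$ over all non-empty subsets of the $X_i$ and $Y_i$, and over all laws of the independent pairs $\omega_i$ on these subsets. The maximum exists by compactness, and we keep the same notation for a maximiser. Since $H(y_i\mid F)\leq\log|Y_i|$, either \eqref{drop} already bounds $\Phi$, or
\begin{equation}\label{large}
|Y_i|<|X_i|^2,\ \text{ and all the sets are as large as we please}
\end{equation}
in terms of $j$, $\eps$ and $\theta$. We assume \eqref{large} from now on. Write $\psi(u)=u\log(1/u)$.

\begin{Lemma}\label{Extremal}
Let $E$ be an event determined by $\omega_i$, with $p=\PP(E)>0$, and let $\lambda=\PP(E\mid F)$. Conditioning $\omega_i$ on $E$ lowers $\Phi$ by exactly
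\[\theta^{-1}\log(1/p)+\EE\psi(\lambda)/p,\]
which is at most $(1+\theta^{-1})\log(1/p)$. If $E=X'\times Y'$, where $X'$ has density $\alpha$ in $X_i$ and $Y'$ has density $\beta$ in $Y_i$, then
\begin{equation}\label{rect}
p\log\frac p{\alpha\beta}+\theta\eps\,p\log\frac1\beta\leq\theta\,\EE\psi(\lambda)+2\theta\,p\log^+\frac\beta\alpha.
\end{equation}
The last term may be omitted if $|Y'|=1$. Finally, for all $x\in X_i$ and $y\in Y_i$,
\begin{equation}\label{degree}
\PP(x_i=x)\geq\frac{1-2\theta}{|X_i|},\qquad\PP(y_i=y)\geq\frac{1-2\theta}{|Y_i|}.
\end{equation}
\end{Lemma}

\begin{proof}
As a function of the law $\pi$ of $\omega_i$, we have $\Phi=(1+\theta^{-1})H(\omega_i)-H(F)+\text{const}$. Let $\pi'$ be the conditioned law, and let $\pi_F$ be the original law of $F$. At the maximum, the derivative along $\pi+t(\pi'-\pi)$ vanishes at $t=0$. This says that conditioning does not change the mean of
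\[-(1+\theta^{-1})\log\pi(\omega_i)+\log\pi_F(F).\]
On $E$, conditioning multiplies $\pi$ by $1/p$ and $\pi_F$ by $\lambda/p$. So $\Phi$ changes by
\[(1+\theta^{-1})\log p+\EE\big(\log(\lambda/p)\mid E\big),\]
as claimed. Jensen's inequality gives $\EE\psi(\lambda)\leq\psi(p)$.

If $E=X'\times Y'$, we may also replace $X_i,Y_i$ by $X',Y'$. This raises $\Phi$ by at least
\[\theta^{-1}\log(1/\alpha\beta)+\eps\log(1/\beta)-2\log^+(\beta/\alpha),\]
and the last term is not needed if $|Y'|=1$. Maximality gives \eqref{rect}.

Deleting one point $x$ gives $\psi(\lambda)=0$, and so $p\leq(1-1/|X_i|)^{1-2\theta}$. Deleting one point $y$ gives $p^{1+\theta}\leq1-1/|Y_i|$. These bounds are trivial if $p=0$, and \eqref{degree} follows from Bernoulli's inequality.
\end{proof}

For each $i$, use the definitions of the previous subsection with $X_i$ and $Y_i$, and put
\[h_i=\int\PP(x_i,y_i\in\hB)\,dB+\int_{\rm heavy}\PP(y_i\in\hB)\,dB.\]
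Reorder so that $h=h_1$ is the largest. From now on $X=X_1$ and $Y=Y_1$, and the notation for balls refers to these two sets.

To each ball attach the rectangle $(X\cap\hB)\times(Y\cap\hB)$. To each heavy ball attach also the rectangle $X\times(Y\cap\hB)$. The non-empty rectangles form a family $\cR$ of finite measure. For a rectangle in $\cR$, let $p$ be the probability that it contains $\omega_1$, and let $p_0$ be its mass under $\mu\times\nu$. So $p_0=ab$ for the first kind and $p_0=b$ for the second.

By \eqref{degree}, the marginals of $\omega_1$ are $(1-2\theta)\mu+2\theta\mu'$ and $(1-2\theta)\nu+2\theta\nu'$ for some probability measures $\mu',\nu'$. Lemma \ref{Overlap} and the positivity of $O$ therefore give
\begin{equation}\label{mass}
(1-2\theta)\int_\cR p_0\leq\int_\cR p=h,\qquad\int(a_2+b_2)\,dB\leq4h.
\end{equation}
Put $\cM_\eta=\{B:b\geq\eta\}$. Then $|\cM_\eta|\leq8h/\eta^2$ as soon as $|Y|\geq2/\eta$. In particular $h\gg1$, by Lemma \ref{Depth}(d).

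Let $\zeta_v=\zeta_v(x_1,y_1)$, and let $\xi_v$ be the sum of the corresponding quantities for $i=2,\dots,j$. Then $\xi=(\xi_v)$ is independent of $\omega_1$, and
\[s_v=\zeta_v+\xi_v\quad\text{is a function of }F.\]
By Lemma \ref{Depth}(c) and the choice of $h$,
\begin{equation}\label{noise}
\sum_vw_v\big(\EE|\zeta_v|+\EE|\xi_v|+\chi_v\big)\ll h.
\end{equation}

The next lemma says that balls with small $b$ carry little of the total $h$.

\begin{Lemma}\label{Small}
If $\theta$ is small enough, then $\int_\cR p_0\geq h/4$, and for all $0<\eta<1$,
\[\int_{\cR,\ b<\eta}(p+p_0)\ll\Big(\theta+\frac1{\log(1/\eta)}\Big)h.\]
\end{Lemma}

\begin{proof}
Put $J=p\log(p/p_0)-p+p_0\geq0$. Maximising over $p$ shows that
\begin{equation}\label{young}
pu\leq J+p_0e^u\qquad(u\in\mathbb R).
\end{equation}
We integrate \eqref{rect} over $\cR$; it holds trivially when $p=0$. We claim that the right side contributes $O(\theta(h+\int_\cR J))$.

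The last term of \eqref{rect} arises only for rectangles of the first kind with $b>a$ and $|Y\cap\hB|\geq2$. There \eqref{young} gives $p\log(b/a)\leq J+b^2\leq J+2b_2$. This is acceptable by \eqref{mass}.

For the other term, put $\lambda_B=\PP(y_1\in\hB\mid F)$. Since $x_1$ is determined by $F$,
\begin{equation}\label{split}
\int_\cR\EE\psi(\lambda)=\int\EE\,1_B(x_1)\psi(\lambda_B)\,dB+2\int_{\rm heavy}\EE\psi\big(1_{\hB}(x_1)\lambda_B\big)\,dB.
\end{equation}

To bound the first integral, condition on $x_1=x$. Fix a ball through $x$ at a place $v$, and let $\ell=\ell(B)$. If $y_1\in\hB$ and $|s_v|<\ell/2$, then $|\zeta_v|\geq\ell$ and $|\xi_v|\geq\ell/2$, by Lemma \ref{Depth}(a). These two events are independent. Since $\psi(u)\leq\sqrt u$ and $s_v$ is a function of $F$, we get
\begin{align*}
\EE\psi(\lambda_B)&\leq\PP(|s_v|\geq\ell/2)+\PP(y_1\in\hB,\ |s_v|<\ell/2)^{1/2}\\
&\leq2\,\PP(4|\zeta_v|\geq\ell)+2\,\PP(4|\xi_v|\geq\ell).
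\end{align*}
Integrate over the balls through $x$ using Lemma \ref{Depth}(b). Then average over $x$ and sum over $v$. By \eqref{noise}, the first integral in \eqref{split} is $O(h)$.

In the second integral, let $p$ and $p_0=ab$ refer to the rectangle of the first kind. By Jensen's inequality, and \eqref{young} with $u=\frac14\log(1/p_0)$, the integrand is at most
\[\psi(p)\leq p\log(1/p_0)+p_0\leq4J+5(ab)^{3/4}.\]
If $a^3\leq b$, then $(ab)^{3/4}\leq b$. If $a^3>b>0$, then $a>1/|X|$ by \eqref{large}, so $(ab)^{3/4}\leq a^3\leq2a_2$. Together with \eqref{mass}, this proves the claim.

Since $\int_\cR(p_0-p)\leq4\theta h$ by \eqref{mass}, we conclude that
\[\int_\cR J+\theta\eps\int_\cR p\log\frac1b\ll\theta\Big(h+\int_\cR J\Big).\]
For small $\theta$ this gives $\int_\cR J\ll\theta h$ and $\int_\cR p\log(1/b)\ll h$. The lemma now follows from the elementary inequalities $p\leq J+ep_0$ and $p_0\leq2p+7J$.
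\end{proof}

On the remaining balls, all large sets of typical points are distributed alike.

\begin{Lemma}\label{Equi}
Let $0<\eta,\delta<1$, and let $\theta$ be small enough in terms of $j,\eps,\eta,\delta$. Then $\int_{\cM_\eta}|a-b|\,dB\leq\delta h$. Moreover, there are a constant $L=L(j,\eps,\eta,\delta)$ and a set $Y^*\subset Y$, with $\PP(y_1\in Y^*)\geq1-\delta$, such that every $T\subset Y^*$ with $|T|\geq L$ satisfies
\[\int_{\cM_\eta}\Big|\frac{|T\cap\hB|}{|T|}-b\Big|\,dB\leq\delta h.\]
\end{Lemma}

\begin{proof}
Let $\gamma=\eta^2\delta^2/100$. By Lemma \ref{Small}, we can fix $\eta'\leq\eta$ so that $\int_{b<\eta'}ab\,dB\leq\gamma^2h$ for all small $\theta$. Put
\[\phi(y)=\int_{b<\eta'}a\,1_{\hB}(y)\,dB,\qquad Y^*=\{y\in Y:\phi(y)\leq\gamma h\}.\]
Then $\nu(Y^*)\geq1-\gamma$, and \eqref{degree} gives the stated probability.

Regard $e_y=1_{\hB}(y)-a$ as a vector in $L^2(\cM_{\eta'})$. For $y\neq y'$, we expand the inner product and use \eqref{overlap}:
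\begin{align*}
\langle e_y,e_{y'}\rangle&\leq O(y,y')+\int a_2\,dB+\frac{|\cM_{\eta'}|}{|X|}-\int_{\cM_{\eta'}}a\,\big(1_{\hB}(y)+1_{\hB}(y')\big)\,dB\\
&=\phi(y)+\phi(y')+\frac{|\cM_{\eta'}|}{|X|}.
\end{align*}
Also $\|e_y\|^2\leq|\cM_{\eta'}|\leq8h/\eta'^2$. So for $T\subset Y^*$, and also for $T=Y$,
\[\Big\|\frac1{|T|}\sum_{y\in T}e_y\Big\|^2\leq2\gamma h+\frac{8h}{\eta'^2}\Big(\frac1{|X|}+\frac1{|T|}\Big)\leq3\gamma h,\]
provided that $|X|$ and $|T|$ are at least $L=\lceil16/(\gamma\eta'^2)\rceil$. By Cauchy--Schwarz, the norm of this average in $L^1(\cM_\eta)$ is at most $\sqrt{24\gamma}\,h/\eta\leq\delta h/2$. Taking $T=Y$ gives the first assertion, and the triangle inequality gives the second.
\end{proof}

Put $\sigma_v(x)=\int|\zeta_v(x,y)|\,d\nu(y)$ and $\sigma(x)=\sum_vw_v\sigma_v(x)$.

\begin{Lemma}\label{Spread}
There is $c_1=c_1(j,\eps)>0$ such that $\PP(\sigma(x_1)\geq c_1h)\geq c_1$ whenever $\theta$ is small enough.
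\end{Lemma}

\begin{proof}
By Lemma \ref{Small}, we can fix $\eta_0\leq c_0$ so that the rectangles with $b\geq\eta_0$ contribute at least $h/8$ to $\int_\cR p_0$. Since $ab+b\leq1$, this gives $|\cM_{\eta_0}|\geq h/8$.

Let $\cN\subset\cM_{\eta_0}$ be any family with $|\cN|\gg h$. Its balls have $\nu(B)\geq\eta_0$, and $|\mu(B)-\nu(B)|=|a-b|$. So Lemma \ref{Equi}, with a small enough $\delta$, gives $\int_\cN\mu(B)\,dB\geq\eta_0|\cN|/2$. Hence, for a proportion at least $\eta_0/4$ of the points $x\in X$, the balls of $\cN$ through $x$ have measure at least $\eta_0|\cN|/4$.

Take $\cN=\cM_{\eta_0}$. For the points $x$ just found, Lemma \ref{Depth}(a),(b) gives
\[h\ll\int_{B\ni x}b\,dB\leq2\sigma(x)+O(1).\]
So $\sigma(x)\gg h$ if $h$ exceeds some $h_0(j,\eps)$.

If $h\leq h_0$, take $\cN=\bigcup_v\cD_v$ instead. Whenever $x$ lies in a disc of $\cD_v$ we have $\sigma_v(x)\geq c_0$, by Lemma \ref{Depth}(d). So the points found satisfy $\sigma(x)\gg1\gg h$. In both cases \eqref{degree} completes the proof.
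\end{proof}

\begin{proof}[Proof of Theorem \ref{Products}]
We find an event of probability $\gg1$, determined by $\omega_1$, on which $F$ nearly determines $y_1$.

\emph{A convexity gain.} By \eqref{noise}, there is $C_1=C_1(j,\eps)$ such that $\sum w_v|\xi_v|\leq C_1h$ with probability at least $1-\eps/2$. Call such $\xi$ \emph{moderate}.

Fix $x$ with $\sigma(x)\geq c_1h$, and write $\sigma_v=\sigma_v(x)$ and $\tau_v=\sigma_v+\chi_v$. In the sums over $v$ below we omit the places with $\tau_v=0$. By Cauchy--Schwarz, and since $h\gg1$,
\[\sum_vw_v\frac{\sigma_v^2}{\tau_v}\geq\frac{\sigma(x)^2}{\sigma(x)+1}\geq2c_2h\]
for some $c_2=c_2(j,\eps)>0$. Put $R_v=\max(1,C_1/c_2)\,\tau_v$. If $\xi$ is moderate, the places with $|\xi_v|>R_v$ contribute at most $c_2h$ to this sum, because $\sigma_v^2/\tau_v\leq\tau_v$.

Let $\rho_v'$ be an independent copy of $\rho_v$, and define
\[\Psi_v(u)=\EE\sqrt{R_v^2+(u+\log\rho_v-\log\rho_v')^2}.\]
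This function is convex, and $\Psi_v''(u)\gg1/R_v$ for $|u|\leq2R_v$. (At an archimedean place this uses $R_v\geq1$.) Therefore
\[t\mapsto\tfrac12\big(\Psi_v(\xi_v+t)+\Psi_v(\xi_v-t)\big)-\Psi_v(\xi_v)\]
is even, convex and non-negative. If $|\xi_v|\leq R_v$, its value at $t=\sigma_v$ is $\gg\sigma_v^2/R_v$.

For independent uniform $y,y'\in Y$, the difference $\zeta_v(x,y)-\zeta_v(x,y')$ is symmetric. Its mean absolute value is at least $\sigma_v$, since $0$ is a median of $\zeta_v(x,\cdot)$. Define
\[f^\xi(y)=\sum_vw_v\int\Psi_v\big(\xi_v+\zeta_v(x,y)-\zeta_v(x,y')\big)\,d\nu(y').\]
Jensen's inequality now gives $c_3=c_3(j,\eps)>0$ such that, for moderate $\xi$,
\begin{equation}\label{gain}
\int f^\xi\,d\nu\geq\sum_vw_v\Psi_v(\xi_v)+3c_3h.
\end{equation}

\emph{Good pairs.} Put
\[g(x,y)=\int_{B\ni x,\ b<\eta}\big(1_{\hB}(y)+b\big)\,dB.\]
The first summand has mean at most $\int_{\cR,\,b<\eta}p$ under the law of $\omega_1$. The second depends only on $x$, and has mean at most $\int_{\cR,\,b<\eta}p_0$ under $\mu$. By Lemma \ref{Small}, Markov's inequality and \eqref{degree}, we can fix $\eta=\eta(j,\eps)$ so that
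\[\PP\big(g(x_1,y_1)>c_3h/2\big)\leq c_1/4\]
for all small $\theta$. Apply Lemma \ref{Equi} with this $\eta$ and with $\delta=\min(c_1/4,c_3/2)$, obtaining $L$ and $Y^*$. Now fix $\theta$ small enough for all of the above.

Call $(x,y)$ \emph{good} if $\sigma(x)\geq c_1h$, $y\in Y^*$ and $g(x,y)\leq c_3h/2$. The event $E$ that $\omega_1$ is good has probability at least $c_1/2$.

\emph{Short lists.} With $x$ fixed, call a function on $Y$ \emph{admissible} if it has the form
\[f(y)=\sum_vw_v\,\EE G_v(\log|x-y|_v-\log\rho_v),\]
where each $G_v$ is $1$-Lipschitz. By \eqref{radial}, there is a function $\kappa(B)$ with $|\kappa|\leq1$ such that
\[f(y)-\int f\,d\nu=\int_{B\ni x}\kappa(B)\big(1_{\hB}(y)-b\big)\,dB.\]
Call $y$ \emph{low} for $f$ if $(x,y)$ is good and $f(y)<\int f\,d\nu-c_3h$.

Fewer than $L$ points are low. Otherwise we could average the last display over $L$ low points. The balls with $b<\eta$ would contribute at most $c_3h/2$ in absolute value, by the bound on $g$. The other balls would contribute at most $c_3h/2$, by Lemma \ref{Equi}. This is a contradiction.

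\emph{Decoding.} Take $x=x_1$. Because of the two averages in the definition of $\Psi_v$, both $f^\xi$ and
\[f_s(y)=\sum_vw_v\Psi_v\big(s_v-\zeta_v(x,y)\big)\]
are admissible. The function $f_s$ is determined by $F$, and it satisfies
\[f_s(y_1)=\sum_vw_v\Psi_v(\xi_v),\qquad\int f_s\,d\nu=f^\xi(y_1).\]
Suppose that $E$ holds and $\xi$ is moderate. If $y_1$ is not low for $f^\xi$, then \eqref{gain} gives $\int f_s\,d\nu\geq f_s(y_1)+2c_3h$, so $y_1$ is low for $f_s$.

Condition on $E$, which leaves the pairs $\omega_i$ independent. Form a list consisting of the low points of $f_s$ and all $y$ with $\PP(y_1=y\mid x_1,E)\geq\eps/2L$. This list is determined by $F$ and has at most $3L/\eps$ entries. The low points of $f^\xi$ depend only on $x_1$ and $\xi$, and $\xi$ is independent of $\omega_1$. So the probability that $y_1$ is low for $f^\xi$ but missing from the list is at most $\eps/2$.

Hence the list contains $y_1$ with probability at least $1-\eps$. The conditioned configuration therefore has
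\[H(y_1\mid F)\leq\log2+\log(3L/\eps)+\eps\log|Y|.\]
By \eqref{drop} and Lemma \ref{Extremal}, the maximal value of $\Phi$ is at most
\[M'+\log(6L/\eps)+(1+\theta^{-1})\log(2/c_1).\]
This completes the induction.
\end{proof}

\subsection*{Back to distances}

We use Theorem \ref{Products} through the following consequence. Its proof needs the Kaimanovich--Vershik inequality \cite{KV}: for independent finitely valued elements $z,z_1,z_2$ of an abelian group,
\[H(zz_1z_2)-H(zz_1)\leq H(zz_2)-H(z).\]

\begin{Corollary}\label{Growth}
For each $0<\eps<1$ there is $M$ with the following property. Let $(x,y)$ be a random pair of distinct elements of a set of $N$ complex numbers. Let $z$ be a non-zero finitely valued random variable, independent of $(x,y)$. Then
\[H\big((x-y)z\big)\geq(1-\eps)\big(H(z)+\log N\big)-M\big(2\log N-H(x,y)\big)-M.\]
\end{Corollary}

\begin{proof}
Suppose first that $x$ and $y$ take values in disjoint sets of size at most $N$. Enlarge both sets to size $N$. Put $\delta=2\log N-H(x,y)$, so that $H(y\mid x)\geq\log N-\delta$. Let $j=\lceil1/\eps\rceil$ and $M_0=M(j,\eps/2)$, and let $Z_1,\dots,Z_j$ be independent copies of $x-y$. Theorem \ref{Products} gives
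\[H(Z_1\cdots Z_j)\geq j\big((1-\eps/2)\log N-(M_0+1)\delta-M_0\big).\]
On the other hand,
\[H(Z_1\cdots Z_j)\leq H(zZ_1\cdots Z_j)\leq H(z)+j\big(H(zZ_1)-H(z)\big).\]
Comparing the two bounds gives the result, with $\frac\eps2\log N$ to spare.

In general, label the $N$ points by binary strings of length $\lceil\log_2N\rceil$. Condition on the first position at which the labels of $x$ and $y$ differ, and on the digit of $x$ there. This reduces us to the disjoint case, and on average it lowers $H(x,y)$ by at most $\log(2\lceil\log_2N\rceil)$. The loss is absorbed by the spare term after increasing $M$.
\end{proof}

We also need the two inequalities used by Pohoata. The first is proved in \cite{P}, and the second in \cite{So}.

\begin{Theorem}[Pl\"unnecke]\label{Plunnecke}
If $S$ is a finite non-empty subset of an abelian group and $|S+S|\leq K|S|$, then some non-empty $U\subset S$ satisfies $|U+S+S|\leq K^2|U|$.
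\end{Theorem}

\begin{Theorem}[Solymosi]\label{Solymosi}
If $S$ is a finite set of at least two positive reals, then $s_1s_2=s_3s_4$ has $O(|S+S|^2\log|S|)$ solutions in $S$.
\end{Theorem}

\begin{proof}[Proof of Main theorem]
Let $S=\{d^2:d\in D\}$, so that $\Delta=\Delta(A\times A)=S+S$. Let $m$ be the number of positive elements of $D$, which we may assume is large. Put
\[n=\log m,\qquad\kappa=\log(|\Delta|/m)\geq0.\]
Fix $\eps=1/120$, and let $M$ be given by Corollary \ref{Growth}. Implied constants are now absolute.

Let $d_1,\dots,d_5$ be independent and uniform on the positive elements of $D$. Put
\[Z=d_1d_2,\qquad Z'=d_3d_4,\qquad t=H(Z),\qquad q=H(d_1\mid Z)=2n-t.\]
Entropy is at least minus the logarithm of the collision probability. So Theorem \ref{Solymosi}, applied to $S\setminus\{0\}$, gives
\begin{equation}\label{lower}
t\geq2n-2\kappa-O(\log n).
\end{equation}

Hanson's identity
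\[2(a_2-a_1)(b_1-b_2)=\big((b_1-a_1)^2+(b_2-a_2)^2\big)-\big((b_1-a_2)^2+(b_2-a_1)^2\big)\]
lets us write $2Z=w-w'$, where $w,w'\in\Delta$ are chosen as functions of $Z$. By Theorem \ref{Plunnecke} there is a non-empty $U\subset S$ such that $\Sigma=U+\Delta$ has $|\Sigma|\leq e^{2\kappa}|U|$. Let $u$ be uniform on $U$ and independent of everything else, and put
\[(x,y)=(u+w,u+w')\in\Sigma\times\Sigma.\]
This pair determines $Z$ and then $u$, so $H(x,y)=t+\log|U|$. The deficit $\delta=2\log|\Sigma|-H(x,y)$ thus satisfies
\[0\leq\delta\leq\log|\Sigma|+2\kappa-t\leq n+4\kappa-t+1.\]
Together with \eqref{lower}, this gives
\begin{equation}\label{three}
\log|\Sigma|\geq t-2\kappa,\qquad q\geq n-4\kappa-1,\qquad\delta\leq6\kappa-n+O(\log n).
\end{equation}
The inequality $\delta\geq0$ already recovers Pohoata's exponent. We now exploit the fact that $\delta$ is small when that exponent is nearly attained.

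Apply Corollary \ref{Growth} to $(x,y)$ and $z=Z'$. Since $t\leq2n$, we get
\[H(ZZ')\geq2t-2\kappa-4\eps n-M\delta-M.\]
The products $d_1d_3$ and $d_2d_4$ are independent, each has entropy $t$, and their product is $ZZ'$. Hence
\[H(d_1d_3\mid Z,Z')\leq H(d_1d_3\mid ZZ')=2t-H(ZZ').\]
Write $I$ for mutual information. Since $Z'$ is independent of $(d_1,Z)$,
\begin{align*}
I(d_1;d_1d_3\mid Z)&\leq I(d_1;d_1d_3\mid Z,Z')=H(d_1d_3\mid Z,Z')-q\\
&\leq2\kappa-q+4\eps n+M\delta+M.
\end{align*}

Now let $W=d_3^2+d_5^2\in\Delta$. Then $Wd_1^2$ is a function of $d_1d_3$ and $d_1d_5$, and these two are conditionally independent given $d_1$ and $Z$. Therefore
\[H(Wd_1^2\mid Z)-H(W)=I(d_1;Wd_1^2\mid Z)\leq2I(d_1;d_1d_3\mid Z).\]
As $H(W)\leq n+\kappa$, it follows that
\[H(Wd_1^2\mid Z)\leq n+5\kappa-2q+8\eps n+2M\delta+O(1).\]

For a lower bound, apply Corollary \ref{Growth} again. This time the pair is $(d_3^2,-d_5^2)$, which has entropy $2n$ and comes from a set of $2m$ numbers, and $z$ is $d_1^2$ conditioned on a value of $Z$. Averaging over that value gives
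\[H(Wd_1^2\mid Z)\geq(1-\eps)(q+n)-O(1)\geq q+n-2\eps n-O(1).\]

The last two displays show that $3q\leq5\kappa+10\eps n+2M\delta+O(1)$. Inserting \eqref{three} and $\eps=1/120$, we find that
\[\Big(\frac{35}{12}+2M\Big)n\leq(17+12M)\kappa+O(\log n).\]
Equivalently,
\[\kappa\geq\Big(\frac16+\frac1{12(17+12M)}\Big)n-O(\log n).\]
Thus $|\Delta|\gg|D|^{7/6+c'}$ for an absolute $c'>0$, which proves the theorem.
\end{proof}

\section{Acknowledgments}

The starting point of the last proof is the argument of Hanson \cite{H} and Pohoata \cite{Po}, and the debt to \cite{OA} is described in the introduction. The bound for $H(d_1d_3\mid Z,Z')$ is an instance of the fibring inequality of Gowers, Green, Manners and Tao \cite{GGMT}. Lemma \ref{Equi} is in the spirit of Gallagher's larger sieve and of the Johnson bound in coding theory.

\end{document}
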